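\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{aspt}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{Conditional ergodicity by comparison of joinings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The purpose of this paper is to give a short proof of two theorems of Tong and van Handel: absolute regularity of a stationary process survives conditioning on a nondegenerate component, and the nonlinear filter of a locally ergodic Markov chain with nondegenerate observations is locally stable. The original argument rests on a conditional zero--two law. We observe instead that two stationary couplings of the process with itself, one diagonal and one conditionally independent given the observations, have the same null sets in a suitable tail $\sigma$-field. As the first coupling is ergodic, Birkhoff's theorem forces them to agree there, and this agreement is the conditional ergodic property. Both theorems are obtained under their original hypotheses.
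\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(Z_k,Y_k)_{k\in\ZZ}$ be a stationary process of which only the component $Y$ is observed. If the process forgets its past, one may ask whether it still does so conditionally on $Y$. This question governs the long-time behavior of nonlinear filters, and its answer can be negative. For example, let $Z_k$ be independent symmetric signs and $Y_k=Z_{k-1}Z_k$. The pair is $1$-dependent, but once $Y$ is known, $Z_0$ determines every $Z_n$ (see \cite{RvH15} for the history of this example).

The difficulty was overlooked in the early work of Kunita \cite{Kun71}. That it disappears when the observations are nondegenerate was proved for Harris chains in \cite{vH09,TvH12}. The general result is due to Tong and van Handel \cite{TvH14}. They showed that absolute regularity is inherited under nondegenerate conditioning, with no Markov assumption \cite[Theorem 3.8]{TvH14}, and deduced a local stability theorem for the filter \cite[Theorem 4.4]{TvH14}. The latter underlies their applications to stochastic partial differential equations, spin systems and delay equations. Another route to filter stability, by duality, was recently found for finite state and observation spaces \cite{Meh26}, but we know of no other proof of the general theorems.

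The proof in \cite{TvH14} has four stages. A conditional zero--two law is established by a submartingale argument and repeated disintegration. Its nonsingularity condition is then verified, using several lemmas on conditional densities. A separate argument passes from two-sided to one-sided observations. Finally, filter stability is proved in a dominated case by truncation, and extended by a Lebesgue decomposition.

Our main observation is that one statement about null sets can replace the first three stages. Couple two copies $Z,Z'$ of the unobserved process over the same $Y$ in two ways: let $Z'=Z$ under $\bD$, and let $Z,Z'$ be conditionally independent given $Y$ under $\bQ$. Conditional absolute regularity says precisely that
\[
\bD=\bQ\quad\text{on}\quad
\cG=\bigcap_{n}\sigma\{Y,\,(Z_k)_{k\le -n},\,(Z'_k)_{k\ge0}\}.
\]
Both measures are stationary and $\bD$ is ergodic, so by Birkhoff's theorem it is enough to prove $\bQ\ll\bD$ on $\cG$. We do this by passing through a third coupling, in which $Z'$ is drawn given only $(Y_k)_{k\ge0}$. The same comparison yields the one-sided result needed for filtering. In the fourth stage, we work under the average of the two laws of the chain, so that all densities are bounded and neither truncation nor decomposition is needed.

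Several ingredients come from earlier work. The measure $\bQ$ is the relatively independent joining of ergodic theory \cite{Fur81}, and it also appears in \cite{TvH14}. Lemma~\ref{lem:null} is a variant of an argument used in \cite[Lemmas 3.14 and 4.10]{TvH14}, and Proposition~\ref{prop:equiv} extends \cite[Proposition 3.12]{TvH14}. What is new is to retain the remote past of $Z$ in that comparison, which makes the zero--two law unnecessary. In the unconditional setting, the study of absolute regularity by comparing a law with a product measure on a tail $\sigma$-field goes back to Ledrappier \cite{Led76}; see also \cite{Ber86}, and \cite{SS20,For26} for related criteria for Markov chains in terms of asymptotic equivalence. The link between conditional tail triviality and the $\sigma$-field identity in Theorem~\ref{thm:inherit}(c) is due to von Weizs\"acker \cite{vW83}. The passage from that identity to filter stability by the Bayes formula follows \cite{BCL04,vH09,TvH14}, and the device of averaging two laws appears in \cite{vH08}.

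Section~\ref{sec:tools} contains two elementary lemmas. The inheritance theorem is proved in Section~\ref{sec:cond}, and the filter stability theorem in Section~\ref{sec:filter}. No result of \cite{TvH14} is used: beyond basic measure theory, we need only the ergodic theorem and martingale convergence. As in \cite{TvH14}, the results give no rate of convergence. We do not revisit the applications given there, or the zero--two laws, which remain useful for checking the unconditional ergodicity hypothesis.

\section{Two elementary lemmas}
\label{sec:tools}

In this section we fix notation and isolate the two principles on which the proofs rest. The first transfers null sets, and the second turns absolute continuity into equality.

All random variables take values in Polish spaces, so regular conditional probabilities exist. All kernels are probability kernels. We write $\xi_{m,n}=(\xi_k)_{m\le k\le n}$ for a segment of a sequence, $\bM_S$ for the law of a random variable $S$ under $\bM$, and $(\mu\otimes K)(ds,dw)=\mu(ds)K(s,dw)$. Mutual absolute continuity is denoted by $\sim$. We set $\|\mu-\nu\|_{\cG}=2\sup_{A\in\cG}|\mu(A)-\nu(A)|$, and omit the subscript for the full $\sigma$-field. The following facts are standard.

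\begin{enumerate}
\item[(F1)] If $\cG_n\downarrow\cG$ or $\cG_n\uparrow\cG$, then $\|\mu-\nu\|_{\cG_n}\to\|\mu-\nu\|_{\cG}$. (Apply martingale convergence to the densities with respect to $(\mu+\nu)/2$.)
\item[(F2)] $\|\mu\otimes K-\mu\otimes K'\|=\int\|K(s,\cdot)-K'(s,\cdot)\|\,\mu(ds)$. (This is clear when the target $\sigma$-field is finite, and follows in general from (F1).)
\item[(F3)] Applying the same kernel to two measures preserves absolute continuity and does not increase their total variation distance.
\end{enumerate}

\begin{lem}[Transfer of null sets]
\label{lem:null}
Let $S,W$ be random variables, and let $\bM,\bN$ be probabilities such that, for one and the same kernel $K$,
\[
\bM_{S,W}\sim\bM_S\otimes K,\qquad \bN_{S,W}\sim\bN_S\otimes K.
\]
If $A\in\sigma\{S,W\}$ and $\bN(A)=0$, then there is $A'\in\sigma\{S\}$ with $\bN(A')=0$ and $\bM(A)\le\bM(A')$. In particular, $\bM(A)\le\|\bM_S-\bN_S\|$.
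\end{lem}

\begin{proof}
Write $A=\{(S,W)\in C\}$, let $C_s=\{w:(s,w)\in C\}$, and put $A'=\{K(S,C_S)>0\}$. As $(\bN_S\otimes K)(C)=0$, we have $\bN(A')=0$. The set $\{(s,w)\in C:K(s,C_s)=0\}$ is null for $\bM_S\otimes K$, so $\bM(A\setminus A')=0$.
\end{proof}

The second lemma is the classical fact that an ergodic measure dominates no other invariant probability, stated for a sub-$\sigma$-field.

\begin{lem}
\label{lem:erg}
Let $\Theta$ be a measurable map that preserves the probabilities $\bD$ and $\bQ$, and let $\bD$ be ergodic. Let $\cG$ be a sub-$\sigma$-field with $\Theta^{-1}\cG\subseteq\cG$. If $\bQ\ll\bD$ on $\cG$, then $\bQ=\bD$ on $\cG$.
\end{lem}

\begin{proof}
For $A\in\cG$, the event $\{\frac1N\sum_{k=0}^{N-1}\one_A\circ\Theta^k\to\bD(A)\}$ belongs to $\cG$. It has $\bD$-probability one by Birkhoff's theorem, and hence $\bQ$-probability one. Each of the averages has mean $\bQ(A)$ under $\bQ$, so bounded convergence gives $\bQ(A)=\bD(A)$.
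\end{proof}

\section{Inheritance of absolute regularity}
\label{sec:cond}

We now turn to the conditional ergodic theorem. It is stated in Section~\ref{sec:statement}. The comparison of couplings is carried out in Section~\ref{sec:couplings}, and the theorem is deduced in Section~\ref{sec:proof}.

\subsection{Setting and main result}
\label{sec:statement}

Let $G,F$ be Polish spaces, and let $\bP$ be a stationary probability on $G^\ZZ\times F^\ZZ$, with coordinate processes $Z=(Z_k)_{k\in\ZZ}$ and $Y=(Y_k)_{k\in\ZZ}$. For $n\ge2$, consider the past, the future, and the observations in the gap between them:
\[
U=(Z_{-\infty,-n},Y_{-\infty,-n}),\qquad
V=(Z_{0,\infty},Y_{0,\infty}),\qquad
W=Y_{-n+1,-1}.
\]

\begin{defn}
\label{def:main}
The process is \emph{absolutely regular} if
\[
\beta(n):=\|\bP_{U,V}-\bP_U\otimes\bP_V\|\xrightarrow{n\to\infty}0.
\]
It is \emph{nondegenerate} if for each $n\ge2$ there is a kernel $K$, depending on $(U,V)$ only through $(Y_{-\infty,-n},Y_{0,\infty})$, such that
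\begin{equation}
\label{eq:nondeg}
\bP_{U,V,W}\sim\bP_{U,V}\otimes K.
\end{equation}
\end{defn}

The nondegeneracy condition of \cite[Definition 3.7]{TvH14} is that
\[
\bP[W\in\cdot\,|U,V]\sim\bP[W\in\cdot\,|Y_{-\infty,-n},Y_{0,\infty}]\quad\text{a.s.}
\]
It implies \eqref{eq:nondeg} by Fubini's theorem, with $K$ equal to the right-hand side.

Fix versions of the conditional laws
\[
\kappa_Y=\bP[Z\in\cdot\,|Y],\qquad \kappa_Y^+=\bP[Z\in\cdot\,|Y_{0,\infty}],
\]
where $\kappa^+_y$ depends on $y_{0,\infty}$ only. Let $\mathcal A^Z=\bigcap_n\sigma\{Z_{n,\infty}\}$ be the tail $\sigma$-field of $G^\ZZ$.

\begin{thm}[Inheritance]
\label{thm:inherit}
If $(Z,Y)$ is absolutely regular and nondegenerate, then the following hold.
\begin{enumerate}
\item[(a)] For every $m\in\ZZ$, both of the quantities
\begin{gather*}
\big\|\bP[(Z_{-\infty,m},Z_{n,\infty})\in\cdot\,|Y]
-\bP[Z_{-\infty,m}\in\cdot\,|Y]\otimes\bP[Z_{n,\infty}\in\cdot\,|Y]\big\|,\\
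\big\|\bP[Z_{n,\infty}\in\cdot\,|Y,Z_{-\infty,m}]-\bP[Z_{n,\infty}\in\cdot\,|Y]\big\|
\end{gather*}
tend to zero a.s.\ as $n\to\infty$.
\item[(b)] $\mathcal A^Z$ is $\kappa_y$-trivial for $\bP_Y$-a.e.\ $y$.
\item[(c)] $\bigcap_{n\ge0}\sigma\{Y_{0,\infty},Z_{n,\infty}\}=\sigma\{Y_{0,\infty}\}$ mod $\bP$.
\end{enumerate}
\end{thm}

\begin{rem}
Part (c) is \cite[Corollary 3.13]{TvH14}. Parts (a) and (b) give all three conclusions of \cite[Theorem 3.8]{TvH14}, which concern the laws $\bP[Z\in\cdot\,|Y,Z_{-\infty,0}]$ for two pasts drawn independently given $Y$. Indeed, by (a), almost surely both laws approach $\kappa_Y$ in total variation on $\sigma\{Z_{n,\infty}\}$. Thus their distance on this $\sigma$-field tends to zero, and they are nonsingular on it for large $n$. Moreover, both agree with $\kappa_Y$ on $\mathcal A^Z$, so by (b) they are equal and trivial there.
\end{rem}

\subsection{Three couplings}
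\label{sec:couplings}

Assume the hypotheses of Theorem~\ref{thm:inherit}. On $G^\ZZ\times G^\ZZ\times F^\ZZ$, with coordinates $(Z,Z',Y)$, define three probabilities. Under each of them $(Z,Y)$ has law $\bP$, and the conditional law of $Z'$ given $(Z,Y)$ is
\[
\delta_Z\ \text{ under }\bD,\qquad
\kappa_Y\ \text{ under }\bQ,\qquad
\kappa_Y^+\ \text{ under }\bR.
\]
We compare these measures on the $\sigma$-fields
\[
\cG_n=\sigma\{Y,Z_{-\infty,-n},Z'_{0,\infty}\},\qquad
\cG=\bigcap_{n}\cG_n.
\]

The role of $\bR$ is easily explained. The passage from $\bD$ to $\bR$ resamples the unobserved future, using only the observed future. By absolute regularity, this barely changes the joint law of the future and the remote past. By nondegeneracy, the observations in the gap add nothing as far as null sets are concerned.

\begin{prop}
\label{prop:equiv}
$\bD\sim\bR\sim\bQ$ on $\cG$.
\end{prop}

\begin{proof}
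Fix $n\ge2$. Define $U,W$ as before, and now let $V=(Z'_{0,\infty},Y_{0,\infty})$. Then $\cG_n=\sigma\{U,V,W\}$, and Definition~\ref{def:main} reads
\begin{equation}
\label{eq:D}
\bD_{U,V,W}\sim\bD_{U,V}\otimes K,\qquad
\|\bD_{U,V}-\bD_U\otimes\bD_V\|=\beta(n).
\end{equation}
Consider the kernel that redraws $Z'_{0,\infty}$ according to $\kappa_Y^+$ and leaves all other coordinates unchanged. It maps $\bD_{U,V,W}$ to $\bR_{U,V,W}$ and $\bD_{U,V}$ to $\bR_{U,V}$. It maps $\bD_{U,V}\otimes K$ to $\bR_{U,V}\otimes K$, because $K$ does not depend on $Z'$. It fixes $\bD_U\otimes\bD_V$, because it acts on $V$ alone and preserves $\bD_V$. Hence (F3) gives
\begin{equation}
\label{eq:R}
\bR_{U,V,W}\sim\bR_{U,V}\otimes K,\qquad
\|\bR_{U,V}-\bD_U\otimes\bD_V\|\le\beta(n).
\end{equation}
By \eqref{eq:D}, \eqref{eq:R} and Lemma~\ref{lem:null} with $S=(U,V)$, a set in $\cG_n$ that is null for one of $\bD,\bR$ has probability at most $2\beta(n)$ under the other. A set in $\cG$ lies in every $\cG_n$, so $\bD\sim\bR$ on $\cG$.

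The pair $(Y,Z'_{0,\infty})$ is $\cG$-measurable and has the same law under $\bD$ and $\bQ$. By what we have just shown, its laws under $\bR$ and $\bQ$ are therefore equivalent. Under both $\bR$ and $\bQ$, the conditional law of $Z$ given this pair is $\kappa_Y$. By (F3), $\bR\sim\bQ$ on $\sigma\{Y,Z'_{0,\infty},Z\}$, which contains $\cG$.
\end{proof}

\subsection{From equivalence to equality}
\label{sec:proof}

It remains to apply the ergodic theorem.

\begin{proof}[Proof of Theorem~\ref{thm:inherit}]
Let $\Theta$ be the left shift of $(Z,Z',Y)$. Absolute regularity implies that $\bP$ is mixing, so its diagonal copy $\bD$ is stationary and ergodic. The measure $\bQ$ is stationary, since
\[
\bE_\bQ[f(Z,Y)f'(Z',Y)]=\bE\big[\,\bE[f(Z,Y)|Y]\;\bE[f'(Z,Y)|Y]\,\big]
\]
for bounded measurable $f,f'$, and conditioning on the whole sequence $Y$ commutes with the shift. Finally, $\Theta^{-1}\cG_n\subseteq\cG_{n-1}$, so that $\Theta^{-1}\cG\subseteq\cG$. Proposition~\ref{prop:equiv} and Lemma~\ref{lem:erg} now give $\bQ=\bD$ on $\cG$. By (F1),
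\begin{equation}
\label{eq:tv}
\|\bD-\bQ\|_{\cG_n}\xrightarrow{n\to\infty}0.
\end{equation}

(a) Apply (F2), conditioning on $Y$ for the first quantity and on $(Y,Z_{-\infty,m})$ for the second. Each has expectation
\[
\|\bD-\bQ\|_{\sigma\{Y,Z_{-\infty,m},Z'_{n,\infty}\}}=\|\bD-\bQ\|_{\cG_{n-m}},
\]
where we used stationarity. Both quantities are a.s.\ nonincreasing in $n$, so (a) follows from \eqref{eq:tv}.

(b) For a.e.\ $y$, the first convergence in (a) holds for all $m$. Under $\kappa_y$, every event in $\mathcal A^Z$ is then independent of $Z_{-\infty,m}$ for every $m$. It is therefore independent of $Z$, and so of itself.

(c) Let $A$ belong to the intersection. Each section $A_y=\{z:(z,y)\in A\}$ lies in $\mathcal A^Z$, so (b) gives $\one_A(Z,Y)=\kappa_Y(A_Y)$, $\bP$-a.s. Thus the event
\[
\{\one_A(Z',Y)=\kappa_Y(A_Y)\}\in\sigma\{Y,Z'_{0,\infty}\}\subseteq\cG
\]
has $\bD$-probability one. By Proposition~\ref{prop:equiv}, it has $\bR$-probability one. Conditioning on $Y$ under $\bR$ yields $\kappa_Y^+(A_Y)=\kappa_Y(A_Y)$ a.s. Hence $\one_A=\kappa_Y^+(A_Y)$, $\bP$-a.s., and the right-hand side is a function of $Y_{0,\infty}$. The reverse inclusion is trivial.
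\end{proof}

\section{Stability of the filter}
\label{sec:filter}

In this section we apply Theorem~\ref{thm:inherit} to a partially observed Markov chain. After stating the result in Section~\ref{sec:fsetting}, we identify the relevant tail $\sigma$-field in Section~\ref{sec:ftail}. Stability then follows from a single computation in Section~\ref{sec:fproof}.

\subsection{Setting and main result}
\label{sec:fsetting}

Let $E,F$ be Polish spaces, and let $P$ be a transition kernel on $E\times F$ with an invariant probability $\lambda$. We write $\bP^\mu$ for the law of the chain $(X_k,Y_k)_{k\ge0}$ with initial law $\mu$, and $\bP^{x,y}$ when $\mu$ is a point mass. The law of the two-sided stationary chain with marginal $\lambda$ is denoted by $\bP$. The $F$-marginal of $\mu$ is denoted by $\mu_F$.

Fix a countably generated $\sigma$-field $\mathcal E^0\subseteq\mathcal B(E)$, which describes the local features of $X_k$ that are of interest. Choose generators $(B_j)_{j\ge1}$ and put $Z_k=(\one_{B_j}(X_k))_{j\ge1}\in\{0,1\}^{\mathbb N}$, so that $\sigma\{Z_k\}=X_k^{-1}(\mathcal E^0)$. Define
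\[
\cF^0_{n,\infty}=\sigma\{Z_{n,\infty},Y_{n,\infty}\},\qquad
\cF^Y_{0,n}=\sigma\{Y_{0,n}\},\qquad
\cF^Y_+=\sigma\{Y_{0,\infty}\},
\]
and the conditional distributions
\[
\Pi_n^\mu=\bP^\mu[\,\cdot\,|\cF^Y_{0,n}],\qquad \Pi_n=\Pi_n^\lambda.
\]
The nonlinear filter is the law of $X_n$ under $\Pi_n^\mu$. The hypotheses and the theorem below are those of \cite[Assumptions 4.2 and 4.3, Theorem 4.4]{TvH14}.

\begin{aspt}[Local ergodicity]
\label{as:erg}
For $\lambda$-a.e.\ $(x,y)$, we have $\|\bP^{x,y}-\bP\|_{\cF^0_{n,\infty}}\to0$ as $n\to\infty$.
\end{aspt}

\begin{aspt}[Nondegeneracy]
\label{as:nondeg}
For some transition kernels $P_0$ on $E$ and $P_1$ on $F$, and some measurable function $g$ with values in $(0,\infty)$,
\[
P(x,y,dx',dy')=g(x,y,x',y')\,P_0(x,dx')\,P_1(y,dy').
\]
\end{aspt}

\begin{thm}[Local filter stability]
\label{thm:filter}
Under Assumptions~\ref{as:erg} and~\ref{as:nondeg}, let $\mu$ be an initial law such that
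\begin{equation}
\label{eq:mu}
\mu_F\ll\lambda_F\qquad\text{and}\qquad
\|\Pi_0^\mu-\Pi_0\|_{\cF^0_{n,\infty}}\xrightarrow{n\to\infty}0\quad\bP^\mu\text{-a.s.}
\end{equation}
Then, for every integer $r\ge0$,
\[
\|\Pi_n^\mu-\Pi_n\|_{\cF^0_{n-r,\infty}}\xrightarrow{n\to\infty}0\quad\bP^\mu\text{-a.s.}
\]
When $\mu_F\sim\lambda_F$, this convergence takes place $\bP$-a.s.\ as well.
\end{thm}

Lemma~\ref{lem:tail} below shows that $\bP^\mu\ll\bP$ on $\cF^Y_+$, with equivalence when $\mu_F\sim\lambda_F$. The statement therefore does not depend on the versions of $\Pi_n^\mu$ and $\Pi_n$.

\subsection{The tail $\sigma$-field}
\label{sec:ftail}

We first put Assumption~\ref{as:nondeg} in the form required by Lemma~\ref{lem:null}. For $n\ge2$, let $K_n$ be the conditional law of $Y_{1,n-1}$ given $(Y_0,Y_n)$ for the Markov chain on $F$ with kernel $P_1$ and initial law $\lambda_F$. The same kernel $K_n$ serves for any initial law $\mu_F\ll\lambda_F$, as this change multiplies the law of the chain by a function of $Y_0$.

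\begin{lem}
\label{lem:bridge}
Suppose Assumption~\ref{as:nondeg} holds, and let $\bM$ be either $\bP$ or $\bP^\mu$ with $\mu_F\ll\lambda_F$. Let $W=Y_{1,n-1}$. Let $S$ be a collection of variables $Z_k,Y_k$ with $k\le0$ or $k\ge n$ that includes $Y_0$ and $Y_n$. Then $\bM_{S,W}\sim\bM_S\otimes K_n$.
\end{lem}

\begin{proof}
Define the equivalent probability
\[
d\bM'=\prod_{k=1}^n g(X_{k-1},Y_{k-1},X_k,Y_k)^{-1}\,d\bM.
\]
Under $\bM'$, the history up to time $0$ has the same law as under $\bM$. Between times $0$ and $n$, the two components move independently with kernels $P_0$ and $P_1$. After time $n$, the chain continues from $(X_n,Y_n)$ with kernel $P$. Hence the conditional law of $W$ given $S$ under $\bM'$ is $K_n(Y_0,Y_n,\cdot)$, and
\[
\bM_{S,W}\sim\bM'_{S,W}=\bM'_S\otimes K_n\sim\bM_S\otimes K_n.\qedhere
\]
\end{proof}

Now define
\[
\cT_n=\sigma\{Y_{0,\infty},Z_{n,\infty}\}=\cF^Y_+\vee\cF^0_{n,\infty},\qquad
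\cT=\bigcap_{n\ge0}\cT_n.
\]

\begin{lem}
\label{lem:tail}
Under the hypotheses of Theorem~\ref{thm:filter}, we have $\cT=\cF^Y_+$ mod $\bP$, and $\bP^\mu\ll\bP$ on $\cT$. If $\mu_F\sim\lambda_F$, then $\bP^\mu\sim\bP$ on $\cT$.
\end{lem}

\begin{proof}
The stationary process $(Z,Y)$ is nondegenerate by Lemma~\ref{lem:bridge} and a shift of time. Its coefficient $\beta(n)$ can only increase if the past of $(Z,Y)$ is replaced by that of $(X,Y)$. Thus (F2), the Markov property and Assumption~\ref{as:erg} give
\[
\beta(n)\le\bE\big[\|\bP^{X_0,Y_0}-\bP\|_{\cF^0_{n,\infty}}\big]\xrightarrow{n\to\infty}0.
\]
The first claim now follows from Theorem~\ref{thm:inherit}(c).

Next, let $A\in\cT$ with $\bP(A)=0$, and fix $n\ge2$. Put $V=(Z_{n,\infty},Y_{n,\infty})$, $S=(Y_0,V)$ and $W=Y_{1,n-1}$, so that $\cT_n=\sigma\{S,W\}$. Lemmas~\ref{lem:bridge} and~\ref{lem:null} provide a $\bP$-null event $A'=\{(Y_0,V)\in H\}$ with $\bP^\mu(A)\le\bP^\mu(A')$. Let $H_y=\{v:(y,v)\in H\}$, and regard $\Pi_0,\Pi_0^\mu$ as functions of the value $y$ of $Y_0$. Then $\Pi_0(y)[V\in H_y]=0$ for $\lambda_F$-a.e.\ $y$, and so for $\mu_F$-a.e.\ $y$. Consequently,
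\[
\bP^\mu(A)\le\int\Pi_0^\mu(y)[V\in H_y]\,\mu_F(dy)
\le\bE^\mu\big[\|\Pi_0^\mu-\Pi_0\|_{\cF^0_{n,\infty}}\big].
\]
The right-hand side tends to zero by \eqref{eq:mu}, so $\bP^\mu(A)=0$.

The convergence in \eqref{eq:mu} is an event determined by $Y_0$. If $\mu_F\sim\lambda_F$, it therefore also holds $\bP$-a.s., and the previous paragraph applies with $\bP^\mu$ and $\bP$ interchanged.
\end{proof}

\subsection{The Bayes formula}
\label{sec:fproof}

We will use the following form of martingale convergence, known as Hunt's lemma \cite[Theorem V.45]{DM82}: if $\Delta_n$ are uniformly bounded random variables with $\Delta_n\to0$ a.s., and $(\mathcal H_n)$ is an increasing sequence of $\sigma$-fields, then $\bE[\Delta_n|\mathcal H_n]\to0$ a.s.

\begin{proof}[Proof of Theorem~\ref{thm:filter}]
On the space of one-sided paths, let $\bM=(\bP^\mu+\bP)/2$ and $\Lambda=d\bP^\mu/d\bM$. Then $0\le\Lambda\le2$ and $d\bP/d\bM=2-\Lambda$. For $n\ge r$, put
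\[
\Lambda_n=\bE_\bM[\Lambda|\cT_{n-r}],\qquad
L_n=\bE_\bM[\Lambda|\cF^Y_{0,n}],\qquad
L=\bE_\bM[\Lambda|\cF^Y_+].
\]
By Lemma~\ref{lem:tail}, $\bM\sim\bP$ on $\cT$, and hence $\cT=\cF^Y_+$ mod $\bM$. Backward and forward martingale convergence now give $\Lambda_n\to L$ and $L_n\to L$, $\bM$-a.s.

Let $A\in\cT_{n-r}$. As $\cF^Y_{0,n}\subseteq\cT_{n-r}$, the Bayes formula gives, $\bM$-a.s.,
\[
L_n\,\Pi_n^\mu(A)=\bE_\bM[\one_A\Lambda_n|\cF^Y_{0,n}],\qquad
(2-L_n)\,\Pi_n(A)=\bE_\bM[\one_A(2-\Lambda_n)|\cF^Y_{0,n}].
\]
Multiplying these identities by $2-L_n$ and $L_n$, respectively, and subtracting, we obtain
\[
L_n(2-L_n)\{\Pi_n^\mu(A)-\Pi_n(A)\}
=2\,\bE_\bM[\one_A(\Lambda_n-L_n)|\cF^Y_{0,n}].
\]
Take the supremum over a countable algebra generating $\cT_{n-r}$. By Hunt's lemma,
\[
L_n(2-L_n)\,\|\Pi_n^\mu-\Pi_n\|_{\cT_{n-r}}
\le4\,\bE_\bM\big[\,|\Lambda_n-L_n|\,\big|\,\cF^Y_{0,n}\big]
\xrightarrow{n\to\infty}0\quad\bM\text{-a.s.}
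\]
As $\cF^0_{n-r,\infty}\subseteq\cT_{n-r}$, the desired convergence holds $\bM$-a.s.\ on the event $\{0<L<2\}$.

Finally, $L$ and $2-L$ are the densities of $\bP^\mu$ and $\bP$ with respect to $\bM$ on $\cF^Y_+$. Thus $\bP^\mu(L=0)=0$ and $\bP(L=2)=0$. By Lemma~\ref{lem:tail}, we also have $\bP^\mu(L=2)=0$, and, when $\mu_F\sim\lambda_F$, we have $\bP(L=0)=0$. This proves both assertions.
\end{proof}

\end{document}
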